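\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}[1]{{:}#1{:}}

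\title{Isomonodromic tau functions in every genus as solutions of bilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the isomonodromic tau function of an $SL(2,\CC)$ connection with arbitrary poles, on a Riemann surface of any genus, satisfies a hierarchy of Hirota bilinear equations labeled by spin structures. The equations contain no parameters. We then prove the converse when one of the poles is simple and non-resonant: every solution of the hierarchy is a tau function, and the connection can be reconstructed from it. The hierarchy is thus an equivalent form of the rank two isomonodromy equations. Its first members are a fourth order equation for the Garnier systems, and second order equations on the torus with any number of punctures, which for one puncture give the equation of Bershtein, Gavrylenko and Grassi.
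\end{abstract}

\section{Introduction}

In soliton theory, bilinear equations say which functions are tau functions. For the KP hierarchy they are the Pl\"ucker relations of Sato's Grassmannian, and among theta functions they single out those of Jacobians \cite{Shiota}. The isomonodromic tau function \cite{JMU} is instead defined through a linear system, and one would like to characterize it without reference to that system.

Bilinear forms are known when there is a single isomonodromic time. For the Painlev\'e equations they go back to Okamoto \cite{Okamoto}. Bershtein and Shchechkin \cite{BS} derived them from the embedding of two Virasoro algebras into the product of a free fermion and the super-Virasoro algebra \cite{CSS,BBFLT}, and so proved the conformal block expansion of \cite{GIL}. In gauge theory they are blow-up relations, see \cite{BST}. Bershtein, Gavrylenko and Grassi \cite{BGG} found the bilinear form for the one-punctured torus.

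With several times much less is known. For the Garnier system there are bilinear relations between tau functions that differ by B\"acklund transformations \cite{Suzuki}. Del Monte, Desiraju and Gavrylenko \cite{DDG} expressed the tau function of the $n$-punctured torus through a Fredholm determinant and a dual Nekrasov function, and expected the latter to satisfy bilinear equations. In higher genus, tau functions and Fredholm determinants were studied in \cite{HN,BR}, and the Virasoro embedding was applied to superconformal blocks in \cite{CWYZ}. To our knowledge, no closed system of bilinear equations for one tau function had been given with several times, even on the sphere.

In this paper we give such a system in rank two, for every genus and every type of pole. In the presence of one non-resonant simple pole, we show that it has no solutions other than tau functions.

\subsection*{Overview of the results}

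Let $C$ be a compact Riemann surface of genus $g$, with a canonical basis of cycles and punctures $p_1,\dots,p_n$. We normalize the holomorphic differentials as in \cite{Fay}, by $\oint_{A_j}\omega_i=2\pi i\delta_{ij}$ and $\oint_{B_j}\omega_i=\Omega_{ij}$. The prime form is $E(x,y)\sim x-y$, and
\[
B(x,y)=\partial_x\partial_y\log E(x,y)=\frac1{(x-y)^2}+\frac{S_B(x)}6+\dots
\]
To a half-integer characteristic $\delta=(\delta',\delta'')$ correspond a theta function $\theta_\delta$ and a spin bundle $\kappa_\delta$, of which $\theta_\delta(\int_y^x\omega)/E(x,y)$ is a section in $x$. We put $\kappa=\kappa_0$. The space $\cV$ of second order theta functions has the basis
\[
\Theta_\epsilon(u)=\sum_{\nu\in\ZZ^g+\epsilon}e^{\nu\cdot\Omega\nu+2\nu\cdot u},\qquad \epsilon\in\tfrac12\ZZ^g/\ZZ^g .
\]
For $F=\sum F_\epsilon\Theta_\epsilon$ and $G=\sum G_\epsilon\Theta_\epsilon$, the addition formula reads
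\begin{equation}\label{eq:addition}
F(u)G(v)=2^{-g}\sum_\delta Q_\delta(F,G)\,\theta_\delta(u+v)\theta_\delta(u-v),\qquad
Q_\delta(F,G):=\sum_\epsilon e^{4\pi i\epsilon\cdot\delta''}F_\epsilon G_{\epsilon+\delta'} .
\end{equation}
The $Q_\delta$ form a basis of the bilinear forms on $\cV$. They are symmetric for even $\delta$ and antisymmetric for odd $\delta$. For $g=0$ there is one characteristic, and $Q(F,G)=FG$.

The isomonodromic times range over a small ball $U$ in the moduli space of curves with $r$-jets of local coordinates at the punctures, $r\ge1$. We assume that these data have no infinitesimal automorphisms. The differential of a function $\Phi$ on $U$ is a quadratic differential with poles of order at most $r+1$ at the punctures, and we denote its value at $x\in C$ by $\nabla_x\Phi$. This is the Schiffer variation: a disc around $x$ with coordinate $z$ is reglued using $z-s/z$, and one differentiates at $s=0$. The rest of the curve is untouched, so $\nabla_x$ also acts on functions of other points of $C$. Variations at distinct points commute.

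The tau function of an $SL(2)$ connection, given in Definition \ref{def:tau}, is a holomorphic function $F=\sum F_\epsilon(t)\Theta_\epsilon(u)$ on $U\times\CC^g$. On the sphere it is the usual tau function. On the torus it is the Fredholm determinant of \cite{DDG}, up to an explicit factor.

Let $\cD_x:=\nabla_x+S_B(x)/12$ act on the components $F_\epsilon$, and put $\cD_I=\prod_{i\in I}\cD_{x_i}$. The Hirota derivatives of $F$ are
\begin{equation}\label{eq:Hirota}
\cH_\delta(x_1,\dots,x_k):=\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\,Q_\delta(\cD_IF,\cD_{I^c}F).
\end{equation}
They vanish unless $k$ and $\delta$ have the same parity. Let $P_\delta(x_1,\dots,x_k)$ be the $k$-point function of a neutral free fermion in $\kappa_\delta$. Up to a constant factor,
\[
P_\delta^2=\partial_{s_1}\cdots\partial_{s_k}\Big[e^{\sum_{i<j}s_is_jB(x_i,x_j)}\,\theta_\delta\Big(\sum_is_i\omega(x_i)\Big)\Big]_{s=0},
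\]
and if $\theta_\delta(0)\neq0$ it is proportional to the Pfaffian of $\theta_\delta(\int_{x_j}^{x_i}\omega)/E(x_i,x_j)$. Let $U^\circ\subset U$ be the locus where $h^0(\kappa_\delta)\le1$ for all $\delta$. It is open and dense \cite{Harris}.

\begin{definition}\label{def:hierarchy}
$F$ solves the bilinear hierarchy if on every curve of $U^\circ$, for every $\delta$ and every $k$ of the same parity, the ratio
\[
\cH_\delta(x_1,\dots,x_k)\big/P_\delta(x_1,\dots,x_k)
\]
is holomorphic wherever the $x_i$ are distinct and away from the punctures.
\end{definition}

In other words, the Hirota derivatives vanish on the zeros of the fermion correlators. With $\nabla$ acting on the components of $F$, the cases $k=1$ ($\delta$ odd) and $k=2$ ($\delta$ even) give
\begin{align}
Q_\delta(\nabla_xF,F)&=0&&\text{if }\ \omega(x)\cdot\partial\theta_\delta(0)=0,\label{eq:first}\\
Q_\delta(\nabla_x\nabla_yF,F)-Q_\delta(\nabla_xF,\nabla_yF)+\tfrac12B(x,y)^2Q_\delta(F,F)&=0&&\text{if }\ \theta_\delta\big(\textstyle\int_y^x\omega\big)=0.\label{eq:second}
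\end{align}
On the sphere the first equation has $k=4$:
\begin{equation}\label{eq:fourth}
\cH(x_1,x_2,x_3,x_4)=0\qquad\text{if the cross-ratio of the }x_i\text{ is }e^{\pm i\pi/3}.
\end{equation}

\begin{theorem}\label{thm:direct}
The tau function of a meromorphic $SL(2,\CC)$ connection solves the bilinear hierarchy. This holds in every genus, for any number $n\geq0$ of poles of any orders, and for arbitrary monodromy.
\end{theorem}

Our main result is the converse. We say that $F$ has weight $m^2$ at $p_1$ if it depends on the coordinate $z$ at $p_1$ only through the tangent vector $\partial_z$, and is homogeneous of degree $m^2$ in it. The tau function has this property when $p_1$ is a simple pole with exponents $\pm m$.

\begin{theorem}\label{thm:converse}
Let $F_\epsilon$ be holomorphic functions on $U$, not all zero, of weight $m^2$ at $p_1$, where $2m\notin\ZZ$. Then $F$ solves the bilinear hierarchy if and only if it is the tau function of an $SL(2,\CC)$ connection with poles only at the punctures, the pole at $p_1$ being simple with exponents $\pm m$. If this connection is irreducible, it is determined by $F$.
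\end{theorem}

Nothing is assumed at $p_2,\dots,p_n$, and no asymptotic condition is imposed. Nor is $F$ assumed to be the theta function of a vector bundle. The bundle, the connection and the constancy of the monodromy all follow from the equations.

In positive genus, the second order equations are already enough to compute the tau function from finitely many initial data. This includes closed surfaces.

\begin{theorem}\label{thm:finite}
Let $g\ge1$, $d=\dim U$ and $t_0\in U^\circ$. A solution of \eqref{eq:second} with $F(t_0)\ne0$ is determined by its Taylor polynomial of degree $d$ at $t_0$.
\end{theorem}

\subsection*{Outline of the paper}

In Section \ref{sec:torus} we write the equations on the torus and compare them with \cite{BGG}. In Section \ref{sec:tau} we construct the tau function in arbitrary genus. Theorems \ref{thm:direct} and \ref{thm:finite} are proved in Section \ref{sec:bilinear}. In Section \ref{sec:converse} we prove Theorem \ref{thm:converse}: a solution gives a super-Virasoro block, then two families of Pl\"ucker relations, and finally a point of the Grassmannian that is stable under vector fields. Section \ref{sec:outlook} lists open questions.

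\section{The torus: a first example}\label{sec:torus}

We will use Rauch's variational formulas \cite{Fay92}, which in our normalization are
\begin{equation}\label{eq:Rauch}
\nabla_x\Omega_{ij}=\omega_i(x)\omega_j(x),\quad \nabla_x\omega_i(y)=\omega_i(x)B(x,y),\quad \nabla_xB(y,w)=B(y,x)B(x,w).
\end{equation}
In particular $\nabla_xS_B(y)=6B(x,y)^2$. So the $\cD_x$ commute at distinct points, and $\cH_\delta(x,y)$ is twice the left-hand side of \eqref{eq:second}.

Let $C=\CC/(2\pi i\ZZ+\Omega\ZZ)$, with simple poles at $z_i$ of exponents $\pm m_i$, and use the flat coordinate at all points. Write $\zeta=\partial\log\theta_1$, where $\theta_1$ is the odd theta function, and $B(x)=-\zeta'(x)$. By \eqref{eq:Rauch}, $\nabla_x$ moves the flat coordinate of a point $y$ with velocity $\zeta(x-y)$, up to a common translation. Hence $\nabla_yF=\mathsf L_yF$, where
\[
\mathsf L_y=\partial_\Omega+\sum_{i=1}^n\big(\zeta(y-z_i)\partial_{z_i}+m_i^2B(y-z_i)\big),
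\]
and
\begin{equation}\label{eq:torus}
\nabla_x\nabla_yF=\big(\mathsf L_x+\zeta(x-y)\partial_y+2B(x-y)\big)\mathsf L_yF .
\end{equation}
Equation \eqref{eq:second} is imposed when $x-y$ is the half-period $w_\delta$ at which $\theta_\delta$ vanishes. This gives three families of equations for the elliptic Garnier system.

\begin{remark}
On the torus the Szeg\H o kernel is the kernel of the Plemelj operator of \cite{DDG}, up to the choice of spin structure. The computation in the proof of Theorem 2 of that paper gives $F\propto\mathcal T_H\,\theta_0(u+2\pi iQ)\theta_0(u-2\pi iQ)$. Here $\pm Q$ are the Calogero--Moser coordinates and $\mathcal T_H$ generates the Hamiltonians. Thus \eqref{eq:second} and \eqref{eq:torus} provide, in rank two, the bilinear equations expected there.
\end{remark}

For $n=1$, $z_1=0$, let a dot denote $\partial_\Omega$ and put $\ell=\partial_\Omega\log\theta_\delta(0)$. The heat equation gives $\beta:=B(w_\delta)=-2\ell$, and for $x-y=w_\delta$
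\[
(B(x)-\beta)(B(y)-\beta)=\tfrac12B''(w_\delta)=\beta^2-2\dot\ell .
\]
Together with the last formula of \eqref{eq:Rauch}, this turns \eqref{eq:torus} into
\[
\nabla_x\nabla_yF=\ddot F+\big(m^2B(x)+m^2B(y)+2\beta\big)\dot F+\big(m^4B(x)B(y)+2m^2\dot\ell\,\big)F.
\]
The dependence on $x,y$ drops out of \eqref{eq:second}, which becomes
\[
Q_\delta(\ddot F,F)-Q_\delta(\dot F,\dot F)=2\big[\ell(\partial_\Omega-\ell)-m^2\dot\ell\,\big]Q_\delta(F,F).
\]
For $\delta=0$ this is the equation of \cite{BGG}.

\section{Tau functions in arbitrary genus}\label{sec:tau}

This section adapts the operator formalism of \cite{KNTY,BeSch} and the variational formulas of \cite{Fay92} to flat bundles; see also \cite{BZB}.

\subsection{Free fermions}

Let $\cG$ be a vector bundle on $C$ of Euler characteristic zero, and $K$ the canonical bundle. Charged fermions $\psi,\bar\psi$ take values in $\cG$ and $\cG^*\otimes K$. If $\cG$ has a non-degenerate $K$-valued quadratic form, there is also a neutral fermion with values in $\cG$. A \emph{system of correlators} is a collection of antisymmetric meromorphic sections on the powers of $C$. Their only singularities are simple poles on the diagonals, and each residue is the pairing of the two colliding fields times the correlator of the others.

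We use the following standard facts \cite{PS,KNTY,KR}.

\begin{itemize}
\item[(F1)] A non-zero system exists and is unique up to a factor. In a family it can be chosen holomorphic and nowhere zero, locally on the base. Its expansion at finitely many points is a covector on a product of Fock spaces, given by the Pl\"ucker (or pure spinor) coordinates of the space of sections with poles at those points. The first non-zero correlator has $h^0(\cG)$ fields of each kind. If $h^0(\cG)=0$, the correlators are given by Wick's rule, with the Szeg\H o kernel as propagator.

\item[(F2)] Regluing the bundle by a loop, or the curve by an infinitesimal vector field, changes the covector by the corresponding Fock space operator, up to a factor.

\item[(F3)] For one charged fermion, the charge zero space $\cF_0$ is the Fock space of $j=\no{\psi\bar\psi}$, and $\psi(x)\bar\psi(y)=(x-y)^{-1}\no{\exp\int_y^xj}$. For $\cG=\kappa_\delta$, the correlators of $j$ are obtained by contracting pairs with $B$ and letting each remaining $j(x)$ act on $\theta_\delta(u)$ as $\omega(x)\cdot\partial_u$, at $u=0$.

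\item[(F4)] Let $\cL$ be the level one vacuum module of $\widehat{\mathfrak{sl}}_2$. It is irreducible and integrable. Its weight zero part is the Fock space of the Cartan current, and the root currents are vertex operators. The even part of the Fock space of four neutral fermions is $\cL\otimes\cL$.

\item[(F5)] For two copies of a charged fermion, the total charge zero space is the product of the Fock space of $j^{(1)}+j^{(2)}$ and of $\cL$, with Cartan current $j^{(1)}-j^{(2)}$. Let $e\in\mathfrak{sl}_2$ be the raising operator. The Pl\"ucker relations say that $h\in\cF_0$ is decomposable if and only if $h\otimes h$ is $\mathfrak{sl}_2$-invariant, and that a covector $Z$ is decomposable if and only if $(Z\otimes Z)\circ e=0$.
\end{itemize}

We count zero as decomposable, and call a covector \emph{Gaussian} if it is given by Wick's rule and equals $1$ on the vacuum.

\subsection{Constructing the tau function}

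Let $\cE$ be a rank two bundle with trivial determinant, and with an $SL(2)$ connection that has poles only at the punctures. Its isomonodromic deformation keeps fixed the local system and the restriction of the connection to the coordinate discs at the punctures. At a pole of higher order, a change of coordinate moves the irregular times. We increase $r$, if necessary, until $r+1$ is at least twice the order of each pole. Then the deformation is parametrized by $U$.

Let $L_u$ be the flat line bundle with multipliers $1$ along $A_j$ and $e^{-u_j}$ along $B_j$. When $\cG=\cE\otimes L_u\otimes\kappa$ has no sections, let $S(x,y)\sim\mathbb I/(x-y)$ be its Szeg\H o kernel, written in a flat frame. Put $Y(x,y)=E(x,y)S(x,y)$.

\begin{definition}\label{def:tau}
Suppose that $h^0(\cG)=0$ at some point of $U\times\CC^g$. The tau function is defined, up to a constant factor, by
\begin{equation}\label{eq:deftau}
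\omega(x)\cdot\partial_u\log F(t,u)=\tr\partial_xY(x,y)\big|_{y=x},\qquad
\nabla_x\log F(t,u)=-\tfrac12\tr\partial_x\partial_yY(x,y)\big|_{y=x}.
\end{equation}
\end{definition}

On the sphere $Y(x,y)=\Phi(x)\Phi(y)^{-1}$ with $\partial\Phi=\Phi L$, and the second equation is the familiar $\nabla_x\log F=\frac12\tr L(x)^2$.

Consider charged fermions $\psi_1,\psi_2$ with values in $\cG$, and the fields
\[
b=\sum_i\no{\psi_i\bar\psi_i},\qquad T^{\rm tot}=\tfrac12\sum_i\no{\partial\psi_i\,\bar\psi_i-\psi_i\,\partial\bar\psi_i},\qquad T=T^{\rm tot}-\tfrac14\no{b^2}.
\]
The traceless currents commute with $b$ and generate $\cL$. Their stress tensor is $T$, of central charge $1$.

\begin{proposition}\label{prop:tau}
The tau function exists. The correlators normalized by $\la1\ra=F$ are holomorphic on $U\times\CC^g$. If $X$ is a product of fields from $\cL$, then $\la X\ra\in\cV$, and
\begin{gather}
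\la T(x)X\ra_\epsilon=\cD_x\la X\ra_\epsilon,\label{eq:T}\\
\la b(x_1)\cdots b(x_k)X\ra=\partial_{s_1}\cdots\partial_{s_k}\Big[e^{2\sum_{i<j}s_is_jB(x_i,x_j)}\la X\ra\Big(u+\sum_is_i\omega(x_i)\Big)\Big]_{s=0}.\label{eq:b}
\end{gather}
\end{proposition}

\begin{proof}
Under the regluing $z\mapsto z-s/z$, a half-differential $h$ acquires the polar part $s\big(h(0)/2z^2-h'(0)/2z\big)$. A change of $u_j$ produces a jump across $A_j$. Since $\cG$ has no sections, these singularities determine the variations of $S$:
\begin{gather*}
\nabla_wS(x,y)=\tfrac12\big(\partial_wS(x,w)\,S(w,y)-S(x,w)\,\partial_wS(w,y)\big),\\
\partial_{u_j}S(x,y)=-\frac1{2\pi i}\oint_{A_j}S(x,w)S(w,y).
\end{gather*}
By Wick's rule, the variation of $\la X\ra/\la1\ra$ is therefore the connected correlator of $X$ with $T^{\rm tot}(w)$, respectively with $\frac1{2\pi i}\oint_{A_j}b$.

The right-hand sides of \eqref{eq:deftau} are $\la b(x)\ra/\la1\ra$ and $\la T^{\rm tot}(x)\ra/\la1\ra-S_B(x)/6$. The first is a holomorphic differential, because the connection is traceless. The second has poles of order at most $r+1$. They define a one-form, which is closed since connected two-point functions and $\nabla_xS_B(y)$ are symmetric. So $F$ exists locally where $h^0(\cG)=0$, and for any product of fields $X$
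\begin{equation}\label{eq:var}
\la T^{\rm tot}(x)X\ra=\big(\nabla_x+\tfrac16S_B(x)\big)\la X\ra,\qquad \oint_{A_j}\la b\,X\ra=2\pi i\,\partial_{u_j}\la X\ra .
\end{equation}

Near a point where $h^0(\cG)\neq0$, take a holomorphic system $\la\cdot\ra'$ and an $X$ with $\la X\ra'\ne0$. By \eqref{eq:var}, $d\log\la X\ra$ is expressed through ratios of holomorphic correlators with denominator $\la X\ra'$. Hence $\la X\ra$ extends holomorphically, and so does the whole system $\la\cdot\ra=\la X\ra\la\cdot\ra'/\la X\ra'$. As $U\times\CC^g$ is simply connected, $F$ is single-valued.

Now let $X$ be a product of fields from $\cL$. In $x_1$, the left-hand side of \eqref{eq:b} is a differential whose only poles are $2/(x_1-x_j)^2$ times lower correlators. Its $A$-periods are given by \eqref{eq:var}. This proves \eqref{eq:b} by induction.

By (F3), $\det S(x,y)$ is the normalized expectation of $(x-y)^{-2}\no{\exp\int_y^xb}$. So \eqref{eq:b} gives
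\begin{equation}\label{eq:det}
\det Y(x,y)=F\big(u+\textstyle\int_y^x\omega\big)\big/F(u).
\end{equation}
Continuing $x$ along the cycles, and using that $\det\cE$ is trivial, we find $F\in\cV$. A shift of $u$ by a period multiplies $S(x,y)$ by a scalar $\phi(x)/\phi(y)$, which does not affect the traceless currents. Hence $\la X\ra\in\cV$.

Finally, \eqref{eq:b} gives $\frac14\la\no{b(x)^2}X\ra=\big(\frac14(\omega(x)\cdot\partial_u)^2+\frac1{12}S_B(x)\big)\la X\ra$, while \eqref{eq:Rauch} gives $\nabla_x\Theta_\epsilon=\frac14(\omega(x)\cdot\partial_u)^2\Theta_\epsilon$. Subtracting from \eqref{eq:var}, we obtain \eqref{eq:T}.
\end{proof}

\section{Bilinear equations}\label{sec:bilinear}

The relation between the forms $Q_\delta$ and the cohomology of $\mathrm{End}_0\,\cE\otimes\kappa_\delta$ goes back to Beauville \cite{Beauville}. We need it for all correlators, and derive it from a formula for the Szeg\H o kernel.

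\subsection{The Szeg\H o kernel of a tensor product}

Let $\cE_1,\cE_2$ be rank two bundles with trivial determinant, written in unimodular frames. Suppose that each $\cE_i\otimes L_u\otimes\kappa$ has a system of correlators which is holomorphic in $u$, with $F_i=\la1\ra\in\cV$. Put $\Delta=\int_y^x\omega$.

The kernel $Y_i(x,y;u)$ is $2\pi i$-periodic in $u$, and is multiplied by $e^{-\Delta_j}$ when $u$ is shifted by the $j$-th column of $\Omega$. Therefore the entries of
\[
M_i(x,y)(u):=F_i(u-\Delta/2)\,Y_i(x,y;u-\Delta/2)
\]
belong to $\cV$. Applying $Q_\delta$ to pairs of entries of $M_1$ and $M_2$ gives a $4\times4$ matrix $q_\delta(x,y)$.

\begin{lemma}\label{lem:tensor}
If $Q_\delta(F_1,F_2)\ne0$, then $\cE_1\otimes\cE_2\otimes\kappa_\delta$ has no sections, and its Szeg\H o kernel is
\[
S_\delta(x,y)=\frac{q_\delta(x,y)}{Q_\delta(F_1,F_2)\,E(x,y)} .
\]
\end{lemma}

\begin{proof}
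By \eqref{eq:addition},
\[
F_1(u)F_2(v)\,Y_1(x,y;u)\otimes Y_2(x,y;v)=2^{-g}\sum_\delta q_\delta(x,y)\,\theta_\delta(u+v+\Delta)\theta_\delta(u-v).
\]
When $x$ goes around $A_j$ or $B_j$, the left-hand side, as a section of $\cE_1\otimes\cE_2$, is multiplied by $1$ or by $e^{-u_j-v_j-\Omega_{jj}-2\Delta_j}$. The theta products on the right are linearly independent, so $q_\delta$ has the same multipliers as $\theta_\delta(\Delta)$. The same holds in $y$.

Thus $S_\delta$ is a kernel for $\cE_1\otimes\cE_2\otimes\kappa_\delta$ whose only pole is $\mathbb I/(x-y)$. This bundle is its own Serre dual. Pairing $S_\delta(\cdot,y)$ with a holomorphic section and applying the residue theorem shows that the section vanishes at every $y$.
\end{proof}

\subsection{Four neutral fermions: Proof of Theorem \ref{thm:direct}}

The bundle $\cE\otimes\cE\otimes\kappa_\delta$ has a $K$-valued quadratic form. Let $\Pi_\delta$ be a non-zero system of correlators of its four neutral fermions. By (F4), it can be evaluated on fields from $\cL\otimes\cL$.

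\begin{proposition}\label{prop:four}
There is a constant $c_\delta$ such that, for all products $X,X'$ of fields from $\cL$,
\[
Q_\delta\big(\la X\ra,\la X'\ra\big)=c_\delta\,\Pi_\delta(X\otimes X').
\]
\end{proposition}

\begin{proof}
Fix the insertion points. Let $\mathsf g=(\mathsf g_1,\mathsf g_2)$ be a finite product of operators $\exp(s_aJ_a)$, where each $J_a$ is a mode of a root current at one of the points, in one of the two copies of $\cL$. By (F4), the vectors $\mathsf g|0\ra$ are polynomial in the $s_a$, and together they span the whole space.

Let $\alpha(s)$ be the left-hand side evaluated on $\mathsf g|0\ra$, and let $\alpha'(s)=\Pi_\delta(\mathsf g|0\ra)$. By (F2), composing the covectors with $\mathsf g$ gives the correlators of reglued bundles $\cE_1,\cE_2$ and of their tensor product. By Proposition \ref{prop:tau}, these bundles satisfy the assumptions of Lemma \ref{lem:tensor}, and $\alpha=Q_\delta(F_1,F_2)$. So $\alpha'\ne0$ wherever $\alpha\ne0$.

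At such a point, differentiate $q_\delta$ in $x$ on the diagonal. The shift by $\Delta/2$ contributes a scalar matrix. Hence for traceless $\xi$
\[
\tfrac12\tr\big[(\xi\otimes\mathbb I)\,\partial_x(ES_\delta)\big]_{y=x}=\frac{Q_\delta\big(F_1\tr[\xi\,\partial_xY_1]_{y=x},\,F_2\big)}{Q_\delta(F_1,F_2)},
\]
and likewise for $\mathbb I\otimes\xi$. The two sides are the normalized one-point functions of the current $\xi$ for the two covectors.

Now $\mathsf g^{-1}\partial_{s_a}\mathsf g$ is a combination of current modes and a scalar. It follows that $d\log\alpha=d\log\alpha'$, so that $\alpha=c_\delta\alpha'$. Any two products $\mathsf g$ are specializations of a third, so the same $c_\delta$ serves for all of them. If every $\alpha$ vanishes identically, take $c_\delta=0$. Two sets of insertion points are compared by passing to their union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
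Put $T^\pm=T\otimes1\pm1\otimes T$. By \eqref{eq:T} and Proposition \ref{prop:four},
\[
\cH_\delta(x_1,\dots,x_k)=c_\delta\,\Pi_\delta\big(T^-(x_1)\cdots T^-(x_k)\big).
\]
The flat orthogonal decomposition $\cE\otimes\cE=\Lambda^2\cE\oplus\mathrm{Sym}^2\cE$ splits the four fermions into a fermion $f$ in $\kappa_\delta$ and three fermions $\chi_1,\chi_2,\chi_3$. By uniqueness in (F1), $\Pi_\delta$ is the product of their correlators.

The field $T^-$ has weight two and is $\mathfrak{so}_4$-invariant. It is odd under the exchange of the two copies of $\cE$, which is the reflection $f\mapsto-f$. The invariant fields of weight two are spanned by the total stress tensor and $f\chi_1\chi_2\chi_3$, so $T^-$ is a multiple of the latter. Therefore
\begin{equation}\label{eq:factor}
\cH_\delta(x_1,\dots,x_k)=\mathrm{const}\cdot P_\delta(x_1,\dots,x_k)\,\Big\la\prod_{i=1}^k\no{\chi_1\chi_2\chi_3}(x_i)\Big\ra_{\mathrm{Sym}^2\cE\otimes\kappa_\delta}.
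\end{equation}
The last factor is holomorphic away from the diagonals and the punctures.
\end{proof}

\subsection{Initial data: Proof of Theorem \ref{thm:finite}}

\begin{proof}
Let two distinct solutions have the same Taylor polynomial of degree $d$ at $t_0$. Let $R$ be the lowest homogeneous term of their difference, so that $\deg R>d$. Subtract the two equations \eqref{eq:second} and keep the lowest order in $t-t_0$. This gives
\[
\partial_x\partial_y\,Q_\delta(R,F(t_0))=0\qquad\text{whenever }\theta_\delta\big(\textstyle\int_y^x\omega\big)=0,
\]
where $\partial_x$ now denotes the constant vector field equal to $\nabla_x$ at $t_0$.

The operator $\partial_x\partial_y$ is the quadric $\phi\mapsto\phi(x)\phi(y)$ on the space of quadratic differentials. The zero set of $\theta_\delta(\int_y^x\omega)$ is a non-empty curve in $C\times C$. It misses the diagonal, so it has no horizontal or vertical component. Hence these quadrics have no common zero except $\phi=0$. Their ideal contains a regular sequence of $d$ quadrics, and so contains every form of degree greater than $d$.

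It follows that $Q_\delta(R,F(t_0))=0$ for all even $\delta$. The symmetric product of $R$ and $F(t_0)$ then vanishes, so $R=0$, a contradiction.
\end{proof}

\section{From bilinear equations to the linear system}\label{sec:converse}

In this section $F$ is a non-zero solution of the hierarchy, of weight $m^2$ at $p=p_1$, with $2m\notin\ZZ$. Fix $t_0\in U^\circ$ and $u\in\CC^g$ such that $F(t_0,u)\neq0$, and such that the section of $\kappa_\delta$ does not vanish at $p$ for any odd $\delta$. Both conditions hold generically. Fix also a coordinate $z$ at $p$.

\subsection{The covector attached to a solution}

For a function $\Phi$ of the curve and of a finite jet of $z$, define $L_l\Phi$ by the expansion $\cD_x\Phi=\sum_lz(x)^{-l-2}L_l\Phi$ at $p$. Regluing by $z-s/z$ shows that, as $x\to y$,
\[
\cD_x\cD_y\Phi=\frac{\Phi}{2(x-y)^4}+\frac{2\cD_y\Phi}{(x-y)^2}+\frac{\partial_y\cD_y\Phi}{x-y}+O(1).
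\]
So the $L_l$ represent the Virasoro algebra with $c=1$, as in \cite{BeSch}, and $F$ is a highest weight vector of weight $m^2$.

Let $V$ be the Verma module of this weight. Acting on $F$ and evaluating at $t_0$ gives a map
\[
Z:V\to\cV,\qquad Z\big(T(x_1)\cdots T(x_k)|m\ra\big)=\cD_{x_1}\cdots\cD_{x_k}F\,\big|_{t_0}.
\]
By the Kac determinant \cite{KR}, $V$ is irreducible for $2m\notin\ZZ$. We can therefore identify it with the Fock space of a current $a$, where $a(x)a(y)\sim(x-y)^{-2}$, $a_0=\sqrt2m$ and $T=\frac12\no{a^2}$.

Adjoin a current $b$ with $b(x)b(y)\sim2(x-y)^{-2}$ and $b_0=0$, and \emph{define} its insertions by \eqref{eq:b}. This gives a scalar covector $Z_u$ on the Fock space of $a$ and $b$. The currents
\[
j_1=\frac b2+\frac a{\sqrt2},\qquad j_2=\frac b2-\frac a{\sqrt2}
\]
identify this space with $\cF_0\otimes\cF_0$, for two charged fermions with $\psi_1$ twisted by $z^{m}$ and $\psi_2$ by $z^{-m}$. If $F$ is a tau function, Proposition \ref{prop:tau} says that $Z_u$ is the restriction to $\cF_0\otimes\cF_0$ of its fermionic covector at $p$.

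Let $\cO$ be the ring of meromorphic functions on $C$ that are holomorphic outside $p$. Let $\mathfrak v$ be the $\cO$-module of meromorphic vector fields that are holomorphic outside $p$ and vanish to order $r+1$ at $p_2,\dots,p_n$. They act by $\hat\phi=\res_p\phi\,b$ and $\hat v=\res_pv\,T^{\rm tot}$.

By construction, an insertion of $b(x)$ in $Z_u$ is a differential on $C\setminus p$. An insertion of $T^{\rm tot}(x)-S_B(x)/6$ is a quadratic differential with poles of order at most $r+1$ at $p_2,\dots,p_n$. The residue theorem gives the Ward identities
\begin{equation}\label{eq:Ward}
Z_u\circ\hat\xi\in\CC Z_u\qquad\text{for }\xi\in\cO\oplus\mathfrak v.
\end{equation}
So far we have not used the bilinear equations.

\subsection{Super-Virasoro blocks}

On $V\otimes V$ put $a^\pm=(a^{(1)}\pm a^{(2)})/\sqrt2$. Since $a^-_0=0$, we can write $a^-=i\no{f\chi}$ with two neutral fermions. Then $V\otimes V$ is a subspace of $\cF_f\otimes\cS$, where $\cF_f$ is the Fock space of $f$, and $\cS$ that of $\chi$ and $a^+$. We have
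\begin{equation}\label{eq:embedding}
T^+=T_f+T_\cS,\qquad T^-=fG,\qquad\text{where }\ T_\cS=T_\chi+\tfrac12\no{(a^+)^2},\quad G=i\chi a^+ .
\end{equation}
This is the $c=1$ case of the embedding used in \cite{BS}.

The fields $T_\cS$ and $G$ generate the Neveu--Schwarz algebra of central charge $3/2$, and $\cS$ has highest weight $2m^2$. At this central charge a Verma module is reducible only for weights $l^2/2$, $l\in\ZZ$ \cite{KW}. Comparing characters, we see that $\cS$ is the Verma module. In particular, ordered monomials in the negative modes of $T_\cS$ and $G$ give a basis of $\cS$.

Write $\la\cdot\ra_\delta$ for the correlators of $f$ in $\kappa_\delta$, and put $\Lambda_\delta(w\otimes w')=Q_\delta(Z(w),Z(w'))$.

\begin{proposition}\label{prop:NS}
For every $\delta$ there is a covector $\lambda_\delta$ on $\cS$ such that $\Lambda_\delta$ is the restriction of $\la\cdot\ra_\delta\otimes\lambda_\delta$ to $V\otimes V$.
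\end{proposition}

\begin{proof}
Let $\cR$ be the ring of formal power series in variables $x_i,y_j$, in which the variables and their differences are inverted. A covector $\Lambda$ on $V\otimes V$ is determined by its correlators
\[
\Lambda_{l,k}=\Lambda\big(T^+(y_1)\cdots T^+(y_l)\,T^-(x_1)\cdots T^-(x_k)\,|m\ra\otimes|m\ra\big)\in\cR .
\]
Call $\Lambda$ \emph{admissible} if $\Lambda_{l,k}=0$ when $k$ and $\delta$ have opposite parity, and otherwise
\begin{equation}\label{eq:admissible}
\Lambda_{l,k}=\sum_{J\subset\{1,\dots,l\}}\Big\la\prod_{j\in J}T_f(y_j)\prod_{i=1}^kf(x_i)\Big\ra_\delta\,G_{l-|J|,k}(y_{J^c};x)
\end{equation}
for some $G_{l,k}\in\cR$. Admissible covectors form a vector space. By \eqref{eq:embedding}, it contains the restriction of every $\la\cdot\ra_\delta\otimes\lambda$.

We first check that $\Lambda_\delta$ is admissible. For $l=0$ this is the hierarchy. By Weierstrass division, $G_{0,k}$ is also holomorphic in the moduli. By the Leibniz rule, inserting $T^+(y)$ amounts to applying $\nabla_y+S_B(y)/6$. By (F2), inserting $T_f(y)$ in $\la\cdot\ra_\delta$ amounts to applying $\nabla_y+\gamma(y)$, where $\gamma$ does not depend on the other fields. So \eqref{eq:admissible} holds with
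\[
G_{l,k}=\prod_{j=1}^l\big(\nabla_{y_j}+\tfrac16S_B(y_j)-\gamma(y_j)\big)G_{0,k}.
\]

Now let $\Lambda$ be admissible, with $\Lambda_{l,k}=0$ for $l+k<\nu$. The term $J=\emptyset$ of \eqref{eq:admissible} is $P_\delta G_{l,k}$, and $P_\delta\ne0$. By induction on $l$, we get $G_{l,k}=0$ for $l+k<\nu$. Hence
\[
\Lambda_{l,k}=P_\delta\,G_{l,k}\qquad\text{for }l+k=\nu .
\]
In these correlators, commutators and non-negative modes lead to fewer than $\nu$ modes, and do not contribute. So $\Lambda_{l,k}$ is symmetric in the $x$'s and in the $y$'s, and lies in $\prod x_i^{-1}\prod y_j^{-1}\,\CC[[x,y]]$.

The function $P_\delta$ has a non-zero residue on each diagonal. It does not vanish identically on $x_i=0$: for $k\geq2$ because of these residues, and for $k=1$ by the choice of $t_0$. By unique factorization, $G_{l,k}$ also lies in $\prod x_i^{-1}\prod y_j^{-1}\,\CC[[x,y]]$. It is symmetric in the $y$'s and antisymmetric in the $x$'s.

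The coefficients of such series correspond exactly to the basis monomials of $\cS$ of length $\nu$. So there is a covector $\lambda_\nu$, vanishing on shorter monomials, such that $\la\cdot\ra_\delta\otimes\lambda_\nu$ has the same correlators as $\Lambda$ for $l+k\le\nu$. Starting from $\Lambda_\delta$, we subtract these covectors successively. The sum $\lambda_\delta=\sum_\nu\lambda_\nu$ is finite on every vector, and has the required property.
\end{proof}

\subsection{Pl\"ucker relations}

The theta functions supply two more fermions with the same spin structure as $f$. Rotating the three into each other produces Pl\"ucker relations.

\begin{proposition}\label{prop:Plucker}
For every decomposable $h\in\cF_0$, the covectors $Z_u(\,\cdot\otimes h)$ and $Z_u(h\otimes\cdot\,)$ are decomposable.
\end{proposition}

\begin{proof}
Consider $Z_u\otimes Z_u$, and put $b^\pm=(b^{(1)}\pm b^{(2)})/2$. By \eqref{eq:addition},
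\[
Z(w)(u_1)\,Z(w')(u_2)=2^{-g}\sum_\delta\Lambda_\delta(w\otimes w')\,\theta_\delta(u_1+u_2)\,\theta_\delta(u_1-u_2).
\]
By \eqref{eq:b}, the current $b^+$ differentiates the first theta function and $b^-$ the second, each with propagator $B$. At $u_1=u_2=u$, (F3) identifies the correlators of $b^-$ with those of $i\no{f'f''}$, for two neutral fermions $f',f''$ in $\kappa_\delta$.

Together with Proposition \ref{prop:NS}, this shows that $Z_u\otimes Z_u$ is the restriction of a covector
\[
\Psi=\sum_\delta\la\cdot\ra^{f}_\delta\otimes\la\cdot\ra^{f'}_\delta\otimes\la\cdot\ra^{f''}_\delta\otimes\mu_\delta,
\]
where $\mu_\delta$ is a covector for $\chi,a^+,b^+$. By uniqueness in (F1), applied to $\kappa_\delta^{\oplus3}$, the covector $\Psi$ is invariant under the algebra $\mathfrak{so}_3$ that rotates $f,f',f''$.

The even part of the Fock space of $f,\chi,f',f''$ is $\cL\otimes\cL$, with Cartan currents
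\[
b^-+a^-=j_1^{(1)}-j_1^{(2)},\qquad b^--a^-=j_2^{(1)}-j_2^{(2)} .
\]
By (F4), we can identify these two modules with those of (F5) for $\psi_1$ and for $\psi_2$. The subalgebra $\mathfrak{so}_3\subset\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ projects isomorphically onto each summand. So it contains an element $e+e'$, where $e$ is the raising operator of the first summand and $e'$ lies in the second.

If $h$ is decomposable, then $e'$ annihilates $h\otimes h$. Hence, for every $w$ of weight $-2$,
\[
(Z_u\otimes Z_u)\big(ew\otimes(h\otimes h)\big)=\Psi\big((e+e')(w\otimes(h\otimes h))\big)=0 .
\]
These are the Pl\"ucker relations for $Z_u(\,\cdot\otimes h)$. The other case is symmetric.
\end{proof}

The next lemma is a variant of classical results on linear maps that preserve decomposable tensors \cite{MM,Westwick}.

\begin{lemma}\label{lem:Gaussian}
Let $Z'$ be a covector on $\cF_0\otimes\cF_0$ which equals $1$ on the vacuum and has the property of Proposition \ref{prop:Plucker}. Then $Z'$ is the restriction of a Gaussian covector, either for the doublet $(\psi_1,\psi_2)$ or for the doublet $(\psi_1,\bar\psi_2)$. If $S=(S_{ij})$ is its propagator, then $Z'$ determines $S_{11}$, $S_{22}$ and $S_{12}\otimes S_{21}$. If $S_{12}$ and $S_{21}$ have rank one, either doublet can be used.
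\end{lemma}

\begin{proof}
Write $\cF_0=\bigoplus_l\Lambda^lA\otimes\Lambda^l\bar A$, where $A$ and $\bar A$ are spanned by the creation modes of $\psi$ and $\bar\psi$. The vectors $e^h$, $h\in A\otimes\bar A$, are decomposable and span $\cF_0$. The decomposable covectors equal to $1$ on the vacuum are the exponentials of bilinear forms on $A\times\bar A$.

Multiplication by such an exponential, and its adjoint, preserve decomposability. It shifts $S_{11}$ or $S_{22}$. We can therefore assume that $Z'(\,\cdot\otimes1)$ and $Z'(1\otimes\cdot\,)$ are the vacuum covector.

Let $\Gamma(h,h')=Z'(h\otimes h')$. The covector $Z'(e^{h}\otimes\cdot\,)$ is the exponential of a bilinear form that vanishes at $h=0$. To first order in $h$, this gives $Z'(h\otimes e^{h'})=\Gamma(h,h')$. Since $Z'(\,\cdot\otimes e^{h'})$ is also an exponential,
\begin{equation}\label{eq:expGamma}
Z'(\,\cdot\otimes e^{h'})=\exp\Gamma(\,\cdot\,,h').
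\end{equation}
So $\Gamma$ determines $Z'$. If $h'$ has rank one, then $e^{sh'}=1+sh'$, and \eqref{eq:expGamma} forces $\Gamma(\,\cdot\,,h')$ to have rank at most one. The same holds with the two factors exchanged.

Suppose $\Gamma\neq0$, and regard it as a quadrilinear polynomial in $(\alpha,\bar\alpha,\alpha',\bar\alpha')$, restricted to large finite-dimensional subspaces. Its irreducible factors involve disjoint subsets of these four vectors. By the rank condition and Gauss's lemma, $\alpha$ and $\bar\alpha$ lie in different factors, and so do $\alpha'$ and $\bar\alpha'$. Therefore
\[
\Gamma=-S_{12}(\alpha,\bar\alpha')\,S_{21}(\alpha',\bar\alpha),
\]
possibly after exchanging $\alpha'$ and $\bar\alpha'$. One of the two alternatives holds on an exhausting sequence of subspaces, and hence everywhere. If $S_{12}$ and $S_{21}$ have rank one, both hold. If $\Gamma=0$, take $S_{12}=S_{21}=0$.

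The restriction of the Gaussian covector with these off-diagonal blocks has the property of Proposition \ref{prop:Plucker}, and the same $\Gamma$. So it equals $Z'$.
\end{proof}

\subsection{Reconstructing the connection: Proof of Theorem \ref{thm:converse}}

Apply Lemma \ref{lem:Gaussian} to $Z_u/F(t_0,u)$. Put $\eta=1$ if the doublet $(\psi_1,\psi_2)$ can be used, and $\eta=-1$ otherwise. If $S_{12}\otimes S_{21}=0$, take both blocks to be zero. The Gaussian covector corresponds to a subspace
\[
W\subset H_1\oplus H_2,\qquad H_1=z^{m}\CC((z))\,dz^{1/2},\quad H_2=z^{-\eta m}\CC((z))\,dz^{1/2}.
\]
It is complementary to the subspace $H_+$ obtained by replacing $\CC((z))$ with $\CC[[z]]$, and is the graph of the operator given by the regular part of $S$.

A function $\phi\in\cO$ acts on $H_1\oplus H_2$ by $\diag(\phi,\eta\phi)$. A vector field $v\in\mathfrak v$ acts by $\ell_v=v\partial_z+\frac12v'$, so that
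\begin{equation}\label{eq:Lie}
\ell_{\phi v}=\phi\,\ell_v+\tfrac12v(\phi).
\end{equation}

\begin{proposition}\label{prop:stable}
We have $\eta=1$, and $W$ is stable under $\cO$ and $\mathfrak v$.
\end{proposition}

\begin{proof}
An element $\xi\in\cO\oplus\mathfrak v$ induces an infinitesimal variation of $W$, and so of $S$. By \eqref{eq:Ward}, this variation fixes $S_{11}$, $S_{22}$ and $S_{12}\otimes S_{21}$. If $S_{12}=S_{21}=0$, these blocks remain zero because $\xi$ is diagonal, and we are done.

Otherwise the variation rescales $S_{12}$ and $S_{21}$ by opposite amounts. So there is a unique number $c(\xi)$, linear in $\xi$, such that $\xi-c(\xi)\sigma_3$ preserves $W$. We must show that $\eta=1$ and $c=0$.

Let $W_i=W\cap H_i$, let $W_i'$ be the projection of $W$ to $H_i$, and put $N_i=W_i'/W_i$. These spaces are stable under all $\phi$ and $\ell_v$. The quotient $W/(W_1\oplus W_2)$ is the graph of an isomorphism $\iota:N_1\to N_2$, and
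\begin{equation}\label{eq:ranks}
\dim N_2=\rk S_{12}+\rk S_{21}\ge2 .
\end{equation}
As operators on $N_2$,
\begin{equation}\label{eq:iota}
\iota\,\phi\,\iota^{-1}=\eta\phi+2c(\phi),\qquad \iota\,\ell_v\,\iota^{-1}=\ell_v+2c(v).
\end{equation}

Let $\bar\cO=\cO/\mathfrak a$ be the image of $\cO$ in $\mathrm{End}\,N_2$. We claim that
\begin{equation}\label{eq:cyclic}
\dim N_2\le\dim\bar\cO\qquad\text{if }\mathfrak a\ne0 .
\end{equation}
Every non-zero element of $W_2$ has a pole, so by counting pole orders $W_2$ is a finitely generated $\cO$-module of rank at most one. A non-zero element of $\mathfrak a$ embeds $W_2'$ into $W_2$. Since $\cO$ is a Dedekind domain, $W_2'$ is an invertible module. Then $N_2$ is a quotient of $W_2'/\mathfrak aW_2'\cong\bar\cO$, which proves \eqref{eq:cyclic}.

Conjugation by $\iota$ is multiplicative, so in $\bar\cO$
\begin{equation}\label{eq:mult}
\big(\eta\phi+2c(\phi)\big)\big(\eta\phi'+2c(\phi')\big)=\eta\phi\phi'+2c(\phi\phi').
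\end{equation}

Suppose $\eta=-1$. Then $c(1)=1$, and $\bar\cO=\CC+I$, where $I$ is the image of $\cO\cap\ker c$. By \eqref{eq:mult}, $I\cdot I\subset\CC$. If $I\cdot I\ne0$, some element of $I$ is invertible and maps $I$ injectively into $\CC$. If $I\cdot I=0$, then $I$ is a maximal ideal of square zero in a quotient of a Dedekind domain. In both cases $\dim I\le1$. By \eqref{eq:ranks} and \eqref{eq:cyclic}, $S_{12}$ and $S_{21}$ have rank one. Lemma \ref{lem:Gaussian} then gives $\eta=1$, a contradiction.

So $\eta=1$. By \eqref{eq:ranks} and \eqref{eq:cyclic}, $\bar\cO\ne\CC$. Equation \eqref{eq:mult} now says that $c(\phi)\phi'+c(\phi')\phi$ is a scalar in $\bar\cO$. If $c(\phi)\ne0$, then $\phi$ is a scalar, and so is every $\phi'$. Hence $c$ vanishes on $\cO$.

Finally, conjugating \eqref{eq:Lie} by $\iota$ and using \eqref{eq:iota}, we get $c(\phi v)=c(v)\phi$ in $\bar\cO$. Since $\bar\cO\neq\CC$, this gives $c(v)=0$.
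\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
One direction is Theorem \ref{thm:direct}. For the other, let $W$ be as above. It is an $\cO$-module complementary to $H_+$. By the Krichever correspondence \cite{Mulase}, it is the space of sections over $C\setminus p$ of a rank two bundle $\cG$ with $h^0=h^1=0$. Write $\cG=\cE\otimes L_u\otimes\kappa$.

The operators $\ell_v$ preserve $W$ and obey the Leibniz rule. On $\cG\otimes\kappa^{-1}$, the last term of \eqref{eq:Lie} is cancelled by the Lie derivative on $\kappa^{-1}$. So they define a meromorphic connection on $\cE\otimes L_u$, and hence on $\cE$, which is holomorphic away from the punctures. Near $p$ it is $\partial_z$ acting on $z^{m\sigma_3}\CC^2[[z]]$. It therefore has a simple pole at $p$ with exponents $\pm m$, and $S$ is the Szeg\H o kernel of $\cG$ in a flat frame.

Formula \eqref{eq:det} holds for this kernel, since it follows from \eqref{eq:b} alone. Differentiating it on the diagonal shows that $\tr\partial_xY|_{y=x}$ has no poles. Up to regular terms this is the connection form of $\det\cE$, so the connection on $\det\cE$ is holomorphic. Continuing \eqref{eq:det} along the cycles, and using $F\in\cV$, shows that its monodromy is trivial. Thus $\cE$ carries an $SL(2)$ connection.

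Let $\widetilde F$ be the tau function of its isomonodromic deformation, normalized by $\widetilde F(t_0,u)=F(t_0,u)$. By Proposition \ref{prop:tau}, the covector $\widetilde Z_u$ built from $\widetilde F$ is the restriction of the fermionic covector of $\cG$. Hence $\widetilde Z_u=Z_u$.

The insertions of $b$ give all derivatives in $u$, so $\widetilde Z=Z$. This means that $\cD_{x_1}\cdots\cD_{x_k}(F-\widetilde F)=0$ at $t_0$, for every $k$ and all $x_i$ near $p$. The vectors $\nabla_x$, for $x$ near $p$, span the tangent space. So the Taylor series of $F-\widetilde F$ vanishes, and $F=\widetilde F$.

It remains to prove uniqueness. If $S_{21}=0$ or $S_{12}=0$, then $W_1$ or $W_2$ defines an invariant line subbundle. So for an irreducible connection $S_{12}\otimes S_{21}\neq0$. Then $Z_u$ determines $W$ up to a constant diagonal matrix, and the connection up to isomorphism.
\end{proof}

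\section{Outlook and Discussion}\label{sec:outlook}

The converse theorem uses one non-resonant simple pole, at which the Virasoro module becomes a Fock space. For closed surfaces we have proved only Theorems \ref{thm:direct} and \ref{thm:finite}, and the converse remains open. It would describe the moduli space of rank two bundles inside $\mathbb P(\cV)$ through the initial values of solutions of the hierarchy.

The proof of Theorem \ref{thm:converse} also uses equations of all orders. In view of Theorem \ref{thm:finite}, one may ask whether a bounded order suffices for all $g$ and $n$, in the way that the first KP equation suffices in \cite{Shiota}.

Finally, the embedding \eqref{eq:embedding} exists for general central charge, with a weighted difference of the two stress tensors in place of $T^-$ \cite{BS}. The same divisors $P_\delta=0$ should therefore govern blow-up relations for Virasoro blocks in any genus, and a higher genus version of the quantum Painlev\'e equations of \cite{BST}.

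\end{document}
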